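\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{A note on characterizing covers by means of Dehn twists, with an application to simple traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Lahn, Loving, and Miller showed that two non-isomorphic finite covers of a closed hyperbolic surface are distinguished by a curve of computably bounded self-intersection number which has a simple elevation to exactly one of them. We give a short proof, with a closed formula for the bound, from the classical inequality for intersection numbers under Dehn twists. We also recover their application to traces of simple curves under generic representations to $\SL_N$, and show that $N=2d^2$ suffices for covers of degree at most $d$.
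\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed, connected, orientable surface of negative Euler characteristic, and $p\colon X\to S$ and $q\colon Y\to S$ are connected covers of finite degree. Traces of simple curves carry a great deal of information: with their marking, they determine a Hitchin representation, by work of Bridgeman--Canary--Labourie \cite{BCL20}. Aougab--Lahn--Loving--Miller \cite[Theorem~1]{ALLM23} proved that in a computable dimension, the unmarked traces generically determine a cover. We prove their theorem in the following form, where the dimension does not depend on $S$.

\begin{restatable}{maintheorem}{TraceTheorem}\label{thm:trace}
Let $N\geq 2\max(\deg p,\deg q)^2$, and let $\K$ be $\R$ or $\C$. The covers $p$ and $q$ are isomorphic exactly when a generic representation $\pi_1(S)\to\SL_N(\K)$ has simple trace isospectral restrictions to $\pi_1(X)$ and $\pi_1(Y)$.
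\end{restatable}

As in \cite{ALLM23}, this is an application of an effective characterization of covers \cite[Theorem~2]{ALLM23}. The main purpose of this note is to give an elementary proof of that characterization.

\begin{restatable}{maintheorem}{EffectiveTheorem}\label{thm:effective}
Let $m=3\,|\chi(S)|\,(\deg p)!\,(\deg q)!$ and $M=m^{35m}$. The covers $p$ and $q$ are isomorphic exactly when, among the curves $\gamma$ on $S$ with $i(\gamma,\gamma)\leq M$, those with a simple elevation to $X$ are the same as those with a simple elevation to $Y$.
\end{restatable}

Without a bound on $i(\gamma,\gamma)$, this was proved for regular covers by Aougab--Lahn--Loving--Xiao \cite{ALLX20} and for all covers in \cite[Theorem~3]{ALLM22}. These proofs and the effective one in \cite{ALLM23} rest on the coarse geometry of the curve complex. The effective proof uses quantitative quasi-isometric embeddings of curve complexes, geodesic rays with controlled intersection numbers, bounds on subsurface projections, and effective versions of Rivin's count of simple geodesics and of Tang's theorem on circumcenters. We replace all of these by the twist inequality stated in Theorem~\ref{thm:twist}, an Euler characteristic count, and the pigeonhole principle. Covers of equal and unequal degree are treated together.

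\subsection{Organization of paper}

Section~\ref{sec:prelim} fixes conventions and states the twist inequality. Theorem~\ref{thm:effective} is proved in Section~\ref{sec:effective}, and Theorem~\ref{thm:trace} is deduced in Section~\ref{sec:trace}.

\subsection{Acknowledgements}

Three ingredients come from \cite{ALLM22,ALLM23}: working in a common regular cover, twisting an elevation of a simple curve of $S$ around an elevation of a short curve of $X$, and deducing genericity from irreducibility of the representation variety. Spreading a curve over a filling system by repeated twisting is familiar from Penner's construction \cite{Pen88}, and our way of measuring curves is that of ping-pong arguments such as \cite{HT02}. The idea of separating traces by inducing from a cover where a curve is simple is due to Lawton--Louder--McReynolds \cite[Theorem~1.6]{LLM17}, who follow Wehrfritz.

\section{Preliminaries}\label{sec:prelim}

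\subsection{Curves and elevations}

A \emph{curve} is a free homotopy class of essential unoriented loops, and $i(\cdot,\cdot)$ is the geometric intersection number. A curve $\alpha$ on $X$ is an \emph{elevation} of a curve $\gamma$ on $S$ if $p(\alpha)$ is an iterate of $\gamma$. Two simple curves \emph{cross} if their intersection number is positive. A \emph{multicurve} is a set of simple curves, no two of which cross.

Fix a hyperbolic metric on $S$, pull it back to every cover, and identify curves with their geodesic representatives. Simple curves are then embedded, and distinct simple curves $\alpha,\beta$ meet in exactly $i(\alpha,\beta)$ points. See \cite[Chapter~1]{FM12}.

\subsection{Dehn twists and intersection numbers}

Let $T_u$ be the positive Dehn twist about a simple curve $u$ on a closed oriented surface. For a multicurve $U$ and simple curves $\eta,\beta$, write
\[
T_U=\prod_{u\in U}T_u,\qquad \pair{\eta,\beta}{U}=\sum_{u\in U}i(\eta,u)\,i(u,\beta).
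\]
Since $T_U$ fixes each $u\in U$, we have $\pair{T_U\eta,\beta}{U}=\pair{\eta,\beta}{U}$. If $g$ is an orientation-preserving homeomorphism, then $gT_Ug^{-1}=T_{gU}$ in the mapping class group.

\begin{theorem}[{\cite[Proposition~3.4]{FM12}, \cite[Lemma~4.2]{Iva92}}]\label{thm:twist}
Let $U$ be a multicurve and let $\eta,\beta$ be simple curves. For every integer $n$,
\begin{equation}\label{eq:twist}
\Bigl|\,i(T_U^n\eta,\beta)-|n|\,\pair{\eta,\beta}{U}\Bigr|\leq i(\eta,\beta).
\end{equation}
If $T=\prod_{u\in U}T_u^{n_u}$, with exponents of arbitrary signs, then
\begin{equation}\label{eq:mixed}
i(T\eta,\beta)\geq\sum_{u\in U}(|n_u|-2)\,i(\eta,u)\,i(u,\beta)-i(\eta,\beta).
\end{equation}
\end{theorem}

\section{Distinguishing covers by simple elevations}\label{sec:effective}

We recall the statement to be proved.

\EffectiveTheorem*

It will follow from the fact that every subgroup of a deck group can be recognized from a single simple curve.

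\begin{proposition}\label{prop:main}
Let $Z\to S$ be a connected regular cover with finite deck group $G$, let $A\leq G$, and put $D=3|\chi(Z)|$. There is a simple curve $\alpha$ on $Z$ such that
\[
\{g\in G: i(\alpha,g\alpha)=0\}=A
\qquad\text{and}\qquad
\sum_{g\in G}i(\alpha,g\alpha)\leq D^{35D}.
\]
\end{proposition}

Here is the plan. We find a short multicurve $C$ whose stabilizer is $A$. We then find a simple curve $\eta$ which crosses none of its own translates, but crosses every curve in every translate of $C$. Finally we take $\alpha=T_C^n\eta$. For $g\in A$, the curves $\eta$ and $g\eta$ undergo the same twist, so no crossing appears. For $g\notin A$, they are twisted about different multicurves, and this forces a crossing.

Fix $Z$, $G$, $A$, and $D$ as in the proposition, and note that $D=(6h-6)|G|\geq6$, where $h\geq2$ is the genus of $S$.

\subsection{A multicurve with prescribed stabilizer}

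Choose a chain of $2h$ simple geodesics on $S$, so that consecutive ones meet once and all other pairs are disjoint. Their union is a connected graph with $4h-2$ edges whose complement is a disk. Let $\Lambda\subset Z$ be the preimage of this graph, and let $\cE$ be the set of simple geodesics making up $\Lambda$. Then $\Lambda$ is the $1$-skeleton of a cell structure on $Z$, and it has $(4h-2)|G|\leq D$ edges. In particular, $\Lambda$ is connected and every simple curve on $Z$ crosses a member of $\cE$. The $G$-orbit of each member of $\cE$ is a multicurve.

\begin{lemma}\label{lem:stabilizer}
There is a multicurve $C$ on $Z$, consisting of one $A$-orbit, whose stabilizer in $G$ is $A$ and whose members are homotopic to edge loops in $\Lambda$ of length at most $2D$.
\end{lemma}

\begin{proof}
Choose a spanning tree in the graph $\Lambda/A\subset Z/A$. The associated fundamental cycles generate $H_1(Z/A)$, so two of them have nonzero algebraic intersection number. These two circles meet in a path or a vertex of the tree, so a regular neighborhood $Q$ of their union has $\chi(Q)=-1$. As $Q$ is not planar, it is a one-holed torus. Its boundary is essential, because $Z/A$ is not a torus, and runs at most twice along each edge. Let $C$ be the preimage of $\partial Q$ in $Z$. Its components form one $A$-orbit and satisfy the length bound.

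Isotope $Q$ to have geodesic boundary, and let $H\geq A$ be the stabilizer of $C$. Under the covering $Z/A\to Z/H$, the circle $\partial Q$ is the full preimage of the embedded circle $C/H$, which it therefore covers with degree $[H:A]$. Cut the two orientable surfaces along these circles. Then $Q$ covers a component of the cut-open surface $Z/H$, and by looking at $\partial Q$ we see that the degree is at least $[H:A]$. This degree divides $\chi(Q)=-1$, so $H=A$.
\end{proof}

Fix such a $C$, and define
\[
\cF=\cE\cup\bigcup_{g\in G}gC,\qquad \norm{\eta}=\sum_{\beta\in\cF}i(\eta,\beta)
\]
for simple curves $\eta$ on $Z$. Both $\cF$ and $\norm{\cdot}$ are $G$-invariant, and $|\cF|\leq(2h+1)|G|\leq D$.

Two edge loops of lengths $\ell$ and $\ell'$ have intersection number at most $\ell\ell'$: make their strands parallel along the edges, and join the strands by chords in a small disk around each vertex. Hence $\norm{\beta}\leq4D^3$ for all $\beta\in\cF$. Summing \eqref{eq:twist} over $\beta\in\cF$ now shows that for every multicurve $U\subseteq\cF$ and every $n\geq0$,
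\begin{equation}\label{eq:norm}
\norm{T_U^n\eta}\leq\norm{\eta}+n\sum_{u\in U}i(\eta,u)\norm{u}\leq(1+4nD^3)\norm{\eta}.
\end{equation}

\subsection{A curve which crosses the whole family}

\begin{lemma}\label{lem:crossing}
There is a simple curve $\eta$ on $Z$ which crosses every member of $\cF$, crosses none of its own $G$-translates, and satisfies $\norm{\eta}\leq D^{5D}$.
\end{lemma}

\begin{proof}
Start with any $\eta\in\cE$. It crosses some member of $\cE$ and none of its own translates. We enlarge the set of members of $\cF$ crossed by $\eta$, one step at a time.

Suppose that this set is not all of $\cF$. Then there are $u\in\cE$ and $\beta_0\in\cF$ such that $\eta$ crosses $u$ and $u$ crosses $\beta_0$, but $\eta$ does not cross $\beta_0$. If $\eta$ misses a member of $\cE$, this holds because $\Lambda$ is connected. Otherwise it holds because every simple curve crosses a member of $\cE$. Let $U$ be the $G$-orbit of $u$, and put $\eta_n=T_U^n\eta$. Since $T_U$ commutes with $G$, no $\eta_n$ crosses any of its own translates.

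Let $\beta$ be either $\beta_0$ or a member of $\cF$ crossed by $\eta$. We claim that $i(\eta_k,\beta)=0$ for at most one integer $k$. Indeed, given such a $k$, applying \eqref{eq:twist} to $\eta_k$ and $\beta$ yields
\[
i(\eta_n,\beta)=|n-k|\,\pair{\eta,\beta}{U}\qquad\text{for all }n.
\]
The factor $\pair{\eta,\beta}{U}$ is positive, by the choice of $u$ if $\beta=\beta_0$, and by setting $n=0$ otherwise. This proves the claim.

There are at most $D$ such curves $\beta$, so for some $n\in\{0,1,\dots,D\}$ the curve $\eta_n$ crosses all of them. Replace $\eta$ by $\eta_n$. After at most $D-1$ steps, $\eta$ crosses every member of $\cF$, and \eqref{eq:norm} gives $\norm{\eta}\leq4D^3(1+4D^4)^{D-1}\leq D^{5D}$.
\end{proof}

\subsection{The final twist and the value of \textit{M}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\eta$ from Lemma~\ref{lem:crossing}, and set
\[
K=D^{5D},\qquad n=2K^2,\qquad \alpha=T_C^n\eta.
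\]
Fix $g\in G$, and write $\alpha',\eta',C'$ for the images of $\alpha,\eta,C$ under $g$. Thus $\alpha'=T_{C'}^n\eta'$ and $i(\eta,\eta')=0$. Both $\eta$ and $\eta'$ cross every member of $\cF$, and $\norm{\eta}=\norm{\eta'}\leq K$. Two applications of \eqref{eq:twist} give
\begin{equation}\label{eq:key}
\bigl|\,i(\alpha,\alpha')-n\pair{\eta,\alpha'}{C}\bigr|\leq i(\eta,\alpha')=n\pair{\eta',\eta}{C'}\leq nK^2.
\end{equation}

If $g\in A$, then $C'=C$, and so $i(\alpha,\alpha')=i(\eta,\eta')=0$.

Conversely, suppose that $i(\alpha,\alpha')=0$. Since $\eta$ crosses each $c\in C$, \eqref{eq:key} shows that $i(c,\alpha')\leq K^2$ for each $c\in C$. If $c$ crossed a member of $C'$, then \eqref{eq:twist} would give
\[
i(\alpha',c)\geq n\pair{\eta',c}{C'}-i(\eta',c)\geq n-K>K^2.
\]
Therefore $C\cup C'$ is a multicurve, and $T_{C'}^{-n}T_C^n$ is a product of twists with exponents $\pm n$ about the members of the symmetric difference $C\mathbin{\triangle}C'$. By \eqref{eq:mixed},
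\[
0=i(\alpha,\alpha')=i(T_{C'}^{-n}T_C^n\eta,\eta')\geq(n-2)\,|C\mathbin{\triangle}C'|.
\]
Hence $C'=C$, and $g\in A$ by Lemma~\ref{lem:stabilizer}.

Finally, for any $g\in G$, \eqref{eq:key} and \eqref{eq:norm} give
\[
i(\alpha,\alpha')\leq nK\norm{\alpha'}+nK^2\leq nK^2(2+4nD^3)\leq20D^3K^6.
\]
As $|G|\leq D$, the sum over $G$ is at most $20D^4K^6\leq K^7=D^{35D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
If $p$ and $q$ are isomorphic, the same curves have simple elevations to both. Suppose that they are not, and label them so that $\deg p\geq\deg q$. Let $Z\to S$ be the regular cover corresponding to the kernel of the action of $\pi_1(S)$ on the disjoint union of a fiber of $p$ and a fiber of $q$. Its deck group $G$ has order at most $(\deg p)!\,(\deg q)!$, so $D=3|\chi(Z)|\leq m$. We have $X=Z/A$ and $Y=Z/B$ for non-conjugate subgroups $A,B\leq G$ with $|A|\leq|B|$.

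Take $\alpha$ from Proposition~\ref{prop:main}, and let $\gamma$ be the primitive closed geodesic on $S$ which it covers. The preimage of $\gamma$ in $Z$ is the union of the translates of $\alpha$. Each crossing of two branches of $\gamma$ is thus the image of a crossing of $\alpha$ with a translate, and so
\[
i(\gamma,\gamma)\leq\sum_{g\in G}i(\alpha,g\alpha)\leq M.
\]
The $A$-orbit of $\alpha$ is a multicurve, so its image in $X$ is a simple elevation of $\gamma$. Suppose that $\gamma$ also had a simple elevation to $Y$. The preimage of that elevation in $Z$ would be a $B$-invariant multicurve containing some translate $g\alpha$. Then $i(\alpha,g^{-1}bg\alpha)=i(g\alpha,bg\alpha)=0$ for all $b\in B$, so $g^{-1}Bg\leq A$. Since $|A|\leq|B|$, the two subgroups would be conjugate, a contradiction.
\end{proof}

\section{Distinguishing covers by unmarked simple traces}\label{sec:trace}

We now turn to the application.

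\TraceTheorem*

Regard $\pi_1(X)$ and $\pi_1(Y)$ as subgroups of $\Gamma=\pi_1(S)$. The restrictions of a representation $\rho$ of $\Gamma$ are \emph{simple trace isospectral} if
\[
\{\tr\rho(a): a\in\pi_1(X)\text{ is simple on }X\}=\{\tr\rho(b): b\in\pi_1(Y)\text{ is simple on }Y\}.
\]
The proof applies equally if traces are counted with multiplicity. Write $R_\K=\Hom(\Gamma,\SL_N(\K))$.

\begin{theorem}[{\cite[Theorem~3]{RBC96}}]\label{thm:irreducible}
The variety $R_\C$ is irreducible.
\end{theorem}

We call a property \emph{generic} in $R_\K$ if it holds outside a countable union of proper subvarieties of $R_\C$. To compare this with the usual notions, let $R_\K^\circ$ be the set of points of $R_\K$ at which $R_\C$ is smooth. It contains the absolutely irreducible representations \cite{Gol84}, such as the $(N-1)$st symmetric power of a Fuchsian representation. It is thus a nonempty manifold of dimension $\dim_\C R_\C$ over $\K$, and it carries the Lebesgue measure class of $R_\K$. By Theorem~\ref{thm:irreducible}, a proper subvariety meets it in a closed set of smaller dimension. Hence a generic property holds on a set of full Lebesgue measure, and by Baire's theorem this set is dense in $R_\K^\circ$. For $\K=\C$ it is then dense in all of $R_\C$. (The discussion in \cite[Section~4]{ALLM23} also asserts density near singular points of $R_\R$, which we do not address.)

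\begin{lemma}\label{lem:trace}
Let $d=\deg p$ and $N\geq2d^2$, and let $a\in\pi_1(X)$ be simple on $X$. If $b\in\Gamma$ satisfies $\tr\rho(b)=\tr\rho(a)$ for all $\rho\in R_\R$, then $b$ is conjugate in $\Gamma$ to $a$ or $a^{-1}$.
\end{lemma}

\begin{proof}
Extend $a$ to a pants decomposition of $X$, and give $X$ a new hyperbolic metric in which the pants curves are very short and $a$ is strictly the shortest of them. Every other simple geodesic crosses a pants curve, so it is long by the collar lemma \cite[Chapter~4]{Bus10}. A shortest closed geodesic on a closed surface is simple, so $a$ is the unique shortest closed geodesic. Lift the holonomy of this metric to $\sigma\colon\pi_1(X)\to\SL_2(\R)$, as one always can \cite{Cul86}. Since trace determines length, the only elements with trace $\tr\sigma(a)$ are the conjugates of $a^{\pm1}$.

For $0\leq k\leq d$, let $\sigma_k\colon\pi_1(X)\to\SL_{2d}(\R)$ be the direct sum of $\Sym^k\sigma$ and a trivial representation. Then $\tr\sigma_k=P_k(\tr\sigma)$ for a polynomial $P_k$ of degree exactly $k$. Let $\rho_k$ be the representation of $\Gamma$ induced from $\sigma_k$. Its matrices are block permutation matrices whose blocks have even size and determinant $1$, so it takes values in $\SL_{2d^2}(\R)$. After adding a trivial summand it lies in $R_\R$, and so $\tr\rho_k(a)=\tr\rho_k(b)$.

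Choose representatives $t_1=1,t_2,\dots,t_d$ for $\Gamma/\pi_1(X)$. For $x\in\Gamma$, let $\Theta(x)$ be the multiset of numbers $\tr\sigma(t_j^{-1}xt_j)$, taken over those $j$ with $t_j^{-1}xt_j\in\pi_1(X)$. The formula for an induced character reads
\[
\tr\rho_k(x)=\sum_{\theta\in\Theta(x)}P_k(\theta).
\]
Thus $\Theta(a)$ and $\Theta(b)$ have the same power sums in degrees $0,1,\dots,d$. Each has at most $d$ elements, so they are equal by Newton's identities. In particular $\tr\sigma(a)\in\Theta(b)$, and so some $t_j^{-1}bt_j$ is conjugate to $a^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
If $p$ and $q$ are isomorphic, the restrictions of every representation are simple trace isospectral. Otherwise, after relabeling, Theorem~\ref{thm:effective} gives a curve $\gamma$ with a simple elevation to $X$ and none to $Y$. Let $a\in\pi_1(X)$ represent this simple elevation. If $b\in\pi_1(Y)$ is simple on $Y$, then $b$ is not conjugate in $\Gamma$ to $a^{\pm1}$, since it would then be an elevation of $\gamma$. By Lemma~\ref{lem:trace}, the equation $\tr\rho(a)=\tr\rho(b)$ defines a proper subvariety $V_b$ of $R_\C$. Every representation with simple trace isospectral restrictions lies in one of the countably many $V_b$. So the restrictions of a generic representation are not simple trace isospectral.
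\end{proof}

\end{document}
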